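\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbf{R}}
\newcommand\bE{\mathbf{E}}
\newcommand\bP{\mathbf{P}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}

\title{Sharp Estimates for Stochastic Flows with Jumps\\ and Their Space Inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

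\begin{abstract}
We consider jump SDEs with adapted coefficients whose derivatives of order $k$ have a modulus of continuity $\mu$. All such equations generate flows of $C^k$-diffeomorphisms if and only if $\mu$ satisfies the Dudley--Fernique integral condition. Under this condition we bound every moment of weighted norms of the flow and of its inverse, uniformly in both time variables. The modulus of continuity in these norms is optimal. The weights are built from $\exp(\gamma\sqrt{\log\log|x|})$ and $\exp(\gamma\sqrt{d\log|x|})$, and we find the critical value of $\gamma$. The proof factors the flow, near each trajectory, into maps whose derivatives obey deterministic bounds. As applications we obtain a strong limit theorem and classical solutions of a degenerate parabolic SPDE.
\end{abstract}

\tableofcontents

\section{Introduction}

We work on a filtered probability space $(\Omega,\cF,\mathbf F=(\cF_t)_{t\ge0},\bP)$ under the usual hypotheses. It carries independent $\mathbf F$-Wiener processes $w^\varrho$, $\varrho\ge1$, and the counting measure $p(dt,dz)$ of an $\mathbf F$-Poisson point process on a sigma-finite measure space $(Z,\mathcal Z,\pi)$. Put $q(dt,dz)=p(dt,dz)-\pi(dz)dt$. Given $T>0$ and $d\ge1$, let $X_t=X_t(x)$ be the solution in $\bR^d$ of
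\begin{equation}\label{eq:sde}
dX_t=b_t(X_t)dt+\sigma^\varrho_t(X_t)dw^\varrho_t+\int_ZH_t(X_{t-},z)q(dt,dz),\quad 0<t\le T,\qquad X_0=x,
\end{equation}
with summation over $\varrho$. The coefficients are jointly measurable random fields; $b$ and $\sigma$ are progressive and $H$ is predictable. When the maps $X_t$ are invertible, we write
\[
X_{s,t}=X_t\circ X_s^{-1},\qquad s,t\in[0,T].
\]
For $s\le t$ this is the flow started at time $s$, and $X_{t,s}$ is its space inverse.

Leahy and Mikulevi\v cius \cite[Theorem 2.1]{LM} proved that if the coefficients have gradients in the H\"older space $\mathcal C^{\beta-1}$, $\beta>1$, and the jumps are uniformly invertible, then for each stopping time $\tau\le T$, $\beta'\in[1,\beta)$ and $\epsilon>0$, the variable
\begin{equation}\label{eq:LM}
\sup_{\tau\le t\le T}\Big(|r_1^{-(1+\epsilon)}X_{\tau,t}^{\pm1}|_0+|r_1^{-\epsilon}\nabla X_{\tau,t}^{\pm1}|_{\mathcal C^{\beta'-1}}\Big),\qquad r_1(x)=\sqrt{1+|x|^2},
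\end{equation}
has moments of all orders. This estimate gives up a little smoothness and a small power of $|x|$, and it requires H\"older continuous gradients. Our purpose is to find the exact statement in all three respects. Suppose that the $k$-th derivatives of the coefficients have a concave modulus of continuity $\mu$. We show that
\begin{equation}\label{eq:DF}
\int_0^1\frac{\mu(r)}{r\sqrt{\log(e/r)}}\,dr<\infty
\end{equation}
is necessary and sufficient for all such equations to generate $C^k$-diffeomorphisms. We identify the best modulus of continuity of $\nabla^kX_{s,t}$; for $\mu(h)=h^\alpha$ it is $h^\alpha\sqrt{\log(e/h)}$. Finally, we replace $r_1^\epsilon$ by $\exp(\gamma\sqrt{\log\log|x|})$ for the maps and by $\exp(j\gamma\sqrt{d\log|x|})$ for their derivatives of order $j$, and we determine the critical $\gamma$. The estimates are uniform in $(s,t)\in[0,T]^2$, which is stated in \cite{LM} only for $H\equiv0$.

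The diffeomorphism property for coefficients with H\"older continuous derivatives, with a loss in the exponent, is classical; see \cite{Ku90} for continuous flows and \cite{FK,Ku04} for flows with jumps. More recently, Breton and Privault \cite{BrP} established the integrability of derivatives of all orders of jump flows, and Bondi and Priola \cite{BoP} constructed versions that are regular in $(s,t,x)$ without assuming invertibility. The growth of continuous flows at infinity was studied by Ocone and Pardoux \cite{OP}, Mohammed and Scheutzow \cite{MS}, and Imkeller and Scheutzow \cite{IS}. The last paper is the closest to ours, and the shape of our weights comes from it. It treats continuous semimartingales under Lipschitz conditions on the local characteristics and gives examples showing that the orders of growth are sharp. It does not track the constants, as is noted in \cite{BSW}, where growth in time is studied. Its method rests on bounds of the form $e^{cm^2}$ for moments of order $m$, and these fail in the presence of jumps: the stochastic exponential of a compensated standard Poisson process has $m$-th moment $\exp(T(2^m-1-m))$. As for local regularity, \eqref{eq:DF} is the continuity criterion of Fernique and Dudley for Gaussian processes \cite{Fe,Du}, whose sharpness is shown by lacunary series \cite{MaS}. Cox and van Winden \cite{CW} obtained sharp H\"older bounds, with the factor $\sqrt{\log(e/h)}$, for It\^o integrals that depend on a parameter.

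To our knowledge, the sharp orders of growth are new for equations with jumps, while the critical value of $\gamma$ and the characterization by \eqref{eq:DF} are new for continuous equations as well. In the proof we discount probabilities by an increasing process that does not depend on $x$. This restores Gaussian behavior for all initial points at once, and it relies on an elementary inequality of Delyon \cite{De}. We then restart the flow whenever, near a given trajectory, it moves a fixed distance from the identity. Restarting of this kind is in the spirit of Baxendale's work on Brownian motions in diffeomorphism groups \cite{Ba}, and our use of exponentially fine nets is similar to that in \cite{BSW}.

Section 2 contains the notation and the statements. The estimates and their two applications are proved in Section 3, and their optimality in Section 4. Three deterministic lemmas are deferred to Section 5.

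\section{Outline of main results}

We write $|\cdot|$ for the norms of $\bR^d$ and $\ell_2(\bR^d)$ and for the operator norms of multilinear maps into these spaces, and $|f|_0=\sup_x|f(x)|$. Thus $|\nabla\sigma_t|_0$ is the Lipschitz constant of $\sigma_t:\bR^d\to\ell_2(\bR^d)$. The closed ball of radius $R$ about the origin is $B_R$, and $B=B_1$. The norm of $L^m(\Omega)$ is $\|\cdot\|_m$. The space $C^k_{loc}$ consists of the $C^k$ maps of $\bR^d$ into itself, with locally uniform convergence of the derivatives of orders $0,\dots,k$, and $D([0,T];C^k_{loc})$ is the set of c\`adl\`ag paths in it. For a positive function $\nu$ on $(0,\infty)$ and $Q\subseteq\bR^d$, put
\[
[f]_{\nu;Q}=\sup_{x\ne y\in Q}\frac{|f(x)-f(y)|}{\nu(|x-y|)},\qquad
|f|_{k,\nu;Q}=\sum_{j=1}^k\Big(\sup_Q|\nabla^jf|+[\nabla^jf]_{\nu;Q}\Big).
\]
We omit $Q$ when it is the whole space.

A \emph{modulus} is a continuous, concave, nondecreasing function $\mu:[0,\infty)\to[0,1]$ with $\mu(0)=0$ and $\mu(1)=1$. We associate with it
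\[
\mu^*(h)=\int_0^{h\wedge1}\sqrt{\log(e/r)}\,d\mu(r).
\]
By Fubini's theorem, for $0<h\le1$,
\[
\mu^*(h)=\mu(h)\sqrt{\log(e/h)}+\frac12\int_0^h\frac{\mu(r)}{r\sqrt{\log(e/r)}}\,dr .
\]
If \eqref{eq:DF} fails, then $\mu^*(h)=\infty$ for all $h>0$. If it holds, then $\mu^*$ is continuous and concave, so that $\mu^*(ch)\le c\mu^*(h)$ for $c\ge1$. In both cases $h\wedge1\le\mu(h)\le\mu^*(h)$. Our weights, defined for vectors and for numbers $x$, are
\[
V_\gamma(x)=\exp\big(\gamma\sqrt{\log\log(e+|x|)}\big),\qquad W_\gamma(x)=\exp\big(\gamma\sqrt{d\log(e+|x|)}\big).
\]

The following condition depends on an integer $k\ge1$ and a modulus $\mu$.

\begin{assumption}[$k,\mu$]\label{asm}
The coefficients are $C^k$ in $x$. There are constants $N_0\ge1$, $\theta>0$, $\Lambda\ge0$ and a predictable function $K_t(z)\ge0$ such that the following hold for all $\omega,t,x,z$.
\begin{enumerate}[(1)]
\item $|b_t(0)|+|b_t|_{k,\mu}+|\sigma_t(0)|+|\sigma_t|_{k,\mu}\le N_0$, and
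\[
|H_t(0,z)|+|H_t(\cdot,z)|_{k,\mu}\le K_t(z),\qquad K_t(z)+\int_ZK_t^2\,d\pi\le N_0 .
\]
\item The matrix $I+\nabla H_t(x,z)$ is invertible, and its inverse has norm at most $N_0$.
\item $\displaystyle\int_0^T\Big(|\nabla\sigma_t|_0^2+\int_{\{K_t\le\theta\}}|\nabla H_t(\cdot,z)|_0^2\,\pi(dz)\Big)dt\le\Lambda^2$.
\end{enumerate}
\end{assumption}

Part (3) is no restriction, since by (1) it holds for some $\Lambda$. It names the constant that governs the weights. Here is our main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{asm}$(k,\mu)$ and \eqref{eq:DF} hold.
\begin{enumerate}[(1)]
\item The solution of \eqref{eq:sde} has a modification such that, almost surely, every $X_t$ is a $C^k$-diffeomorphism of $\bR^d$, the paths $X_\cdot$ and $X_\cdot^{-1}$ belong to $D([0,T];C^k_{loc})$, and their left limits are inverse to each other.
\item For each $\gamma>\sqrt2\Lambda$ there is a random variable $\Xi$ such that, almost surely, for all $s,t\in[0,T]$, $1\le j\le k$ and $x,y\in\bR^d$ with $|x-y|\le1$,
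\begin{align}
r_1(X_{s,t}(x))&\le\Xi\,r_1(x)V_\gamma(x),\label{eq:a}\\
|\nabla^jX_{s,t}(x)|&\le\Xi\,W_\gamma(x)^j,\label{eq:b}\\
|\nabla^kX_{s,t}(x)-\nabla^kX_{s,t}(y)|&\le\Xi\,W_\gamma(x)^k\,\mu^*\big(W_\gamma(x)|x-y|\big).\label{eq:c}
\end{align}
For every $m\ge1$ we have $\bE\,\Xi^m\le N(d,k,\mu,N_0,\theta,\Lambda,T,\gamma,m)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis of \cite[Theorem 2.1]{LM} with $\beta=k+\alpha$, $\alpha\in(0,1]$, is equivalent to Assumption \ref{asm} with $\mu(h)=h^\alpha\wedge1$. In that case $\mu^*(h)\asymp h^\alpha\sqrt{\log(e/h)}$ on $(0,1]$. Since $V_\gamma$ and $W_\gamma$ grow more slowly than any power of $r_1$, Theorem \ref{thm:main} contains the moment bounds for \eqref{eq:LM}. If $\mu(h)\asymp(\log(e/h))^{-c}$, then \eqref{eq:DF} means $c>1/2$, and $\mu^*(h)\asymp(\log(e/h))^{1/2-c}$. So even Dini continuity of the derivatives is not needed.

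If $K$ is nonrandom, the jump term in Assumption \ref{asm}(3) tends to zero with $\theta$, uniformly in $\omega$. The jumps then have no effect on the range of $\gamma$. If in addition $\sigma\equiv0$, every $\gamma>0$ is allowed.
\end{remark}

The estimates lead to a strong limit theorem in which only the values of the coefficients have to converge. In \cite[Theorem 2.3]{LM} the coefficients and their gradients are required to converge in norm.

\begin{theorem}\label{thm:limit}
Suppose that \eqref{eq:DF} holds and that $(b,\sigma,H)$ and $(b^n,\sigma^n,H^n)$, $n\ge1$, satisfy Assumption \ref{asm}$(k,\mu)$ with the same $N_0,\theta,\Lambda$; the function $K$ may depend on $n$. Suppose that for each $x$,
\begin{equation}\label{eq:conv}
\delta^n_t(x):=|b^n_t(x)-b_t(x)|+|\sigma^n_t(x)-\sigma_t(x)|+\|H^n_t(x,\cdot)-H_t(x,\cdot)\|_{L^2(\pi)}\to0
\end{equation}
in measure $d\bP\,dt$. Let $X^n$ be the corresponding flows. Then for $\gamma>\sqrt2\Lambda$ and $m\ge1$,
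\begin{equation}\label{eq:dist}
\sup_{s,t,x}\Big(\frac{|X^n_{s,t}(x)-X_{s,t}(x)|}{r_1(x)V_\gamma(x)}+\sum_{j=1}^k\frac{|\nabla^jX^n_{s,t}(x)-\nabla^jX_{s,t}(x)|}{W_\gamma(x)^j}\Big)\to0\quad\text{in }L^m(\Omega).
\end{equation}
\end{theorem}

In the H\"older case, convergence in the norms of \eqref{eq:LM} follows by interpolation between \eqref{eq:dist} and \eqref{eq:c}. The next statement is known from \cite[Theorem 2.4]{LM} when the second derivatives of the coefficients are H\"older continuous.

\begin{corollary}\label{cor:spde}
Suppose that $H\equiv0$ and that Assumption \ref{asm}$(2,\mu)$ and \eqref{eq:DF} hold. Then $u_t=X_t^{-1}$ is the only adapted field with paths in $C([0,T];C^2_{loc})$ that solves
\begin{equation}\label{eq:spde}
du_t=\Big(\tfrac12\sigma^{i\varrho}_t\sigma^{j\varrho}_t\partial_{ij}u_t-(b^i_t-\sigma^{j\varrho}_t\partial_j\sigma^{i\varrho}_t)\partial_iu_t\Big)dt-\sigma^{i\varrho}_t\partial_iu_t\,dw^\varrho_t,\qquad u_0(x)=x .
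\end{equation}
\end{corollary}

Our last theorem shows that condition \eqref{eq:DF}, the modulus $\mu^*$ and the number $\sqrt2\Lambda$ cannot be improved.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(1)]
\item Let $k\ge1$, let $\mu$ be any modulus, and let $\nu:(0,\infty)\to(0,\infty)$ be nondecreasing with $\sup_{0<h\le1}\mu^*(h)/\nu(h)=\infty$. There is a bounded function $F:\bR^2\to\bR$ with $|F|_{k,\mu}<\infty$ for which the system
\begin{equation}\label{eq:example}
dX^1_t=dt,\qquad dX^2_t=0,\qquad dX^3_t=F(X^1_t,X^2_t)\,dw^1_t
\end{equation}
has the following property. Almost surely, neither $X_T$ nor $X_T^{-1}$ is a $C^k$ map $g$ with $[\nabla^kg]_{\nu;B_R}<\infty$ for all $R$. In particular, if \eqref{eq:DF} fails, we may take $\nu\equiv1$, and then almost surely neither map is $C^k$.
\item Let $d\ge1$ and $0<\gamma<\sqrt2\Lambda$. There are two equations with nonrandom coefficients, which satisfy Assumption \ref{asm}$(k,\mu)$ with this $\Lambda$ for all $k$ and $\mu$, such that almost surely
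\[
\sup_x\frac{|X_T^{-1}(x)|}{r_1(x)V_\gamma(x)}=\infty
\]
for the first equation, and $\sup_x|\nabla^jX_T^{-1}(x)|/W_\gamma(x)^j=\infty$ for all $j\ge1$ for the second.
\end{enumerate}
\end{theorem}

\begin{remark}
Optimality refers to the class of equations in Assumption \ref{asm}; the examples have $H\equiv0$. Example \eqref{eq:example} extends trivially to $d\ge3$, and to $d=2$ with a time-dependent coefficient if $X^1$ is replaced by $t$. We do not settle the necessity of \eqref{eq:DF} for $d=1$, nor the borderline case $\gamma=\sqrt2\Lambda$.
\end{remark}

\section{Properties of stochastic flows}

Throughout this section Assumption \ref{asm}$(k,\mu)$ and \eqref{eq:DF} are in force. Fix $\gamma>\sqrt2\Lambda$, and then $\eta\in(0,1/4)$ so small that
\[
\gamma_0:=\frac{\sqrt2\Lambda_\eta}{1-4\eta}<\gamma,\qquad\text{where }\Lambda_\eta:=\Lambda+3\eta\sqrt{N_0T}.
\]
The letter $N$ stands for constants that depend only on $d,k,\mu,N_0,\theta,\Lambda,T,\gamma$ and on any further arguments shown. The threshold in the phrase ``for large $\lambda$'' is a constant of the same kind.

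Until the last step of the proof of Theorem \ref{thm:main}, we also assume that
\begin{equation}\label{eq:smooth}
|\nabla^jb_t|_0+|\nabla^j\sigma_t|_0\le C_j,\qquad|\nabla^jH_t(\cdot,z)|_0\le C_jK_t(z),\qquad j\ge1,
\end{equation}
with constants $C_j$ that will not enter any estimate. We use the following qualitative result \cite[Theorem 2.1(1)]{LM}; see also \cite{Ku04}. Under \eqref{eq:smooth}, there is a modification for which all $X_t$ and $X_{t-}$ are diffeomorphisms and $X_\cdot,X_\cdot^{-1}\in D([0,T];C^{k+1}_{loc})$.

If $\tau\le T$ is a stopping time and $\xi$ is $\cF_\tau$-measurable, then $X_{\tau,t}(\xi)$ solves the SDE on $[\tau,T]$, and the derivatives $\nabla^jX_{\tau,t}(\xi)$, $j\le k$, solve the differentiated equations. Both facts follow from dominated convergence for stochastic integrals, applied to countably valued approximations of $X_\tau^{-1}(\xi)$ and to difference quotients. By continuity in $x$, we have $X_t=(\id+H_t(\cdot,z))\circ X_{t-}$ at each atom $(t,z)$ of $p$, and $X_t=X_{t-}$ at all other times.

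\subsection{Exponential estimates}

Set
\[
\alpha_t=|\nabla\sigma_t|_0+\eta,\qquad \kappa_t(z)=|\nabla H_t(\cdot,z)|_0+\eta K_t(z)+12N_0K_t(z)^2 .
\]
Let $\tau\le T$ be a stopping time. We call a real process on $[\tau,T]$ \emph{admissible} if it has the form
\[
S_t=\int_\tau^t\mathsf a_sds+\int_\tau^t\mathsf g^\varrho_sdw^\varrho_s+\int_{]\tau,t]}\int_Z\mathsf h_s(z)q(ds,dz),\qquad|\mathsf a|\le N_1,\quad|\mathsf g|\le\alpha,\quad|\mathsf h|\le\kappa,
\]
where $N_1\ge1$ is the constant in the next lemma. Put $a=N_0/\eta$ and $\langle x\rangle=(a^2+|x|^2)^{1/2}$.

\begin{lemma}\label{lem:log}
There is a constant $N_1=N_1(d,N_0)\ge1$ such that $\log(|Y_t|/|Y_\tau|)$ is admissible whenever $Y_t$ is one of
\[
\nabla X_{\tau,t}(\xi)v,\qquad X_t(x)-X_t(y),\qquad(a,X_t(x))\in\bR^{1+d}.
\]
Here $\xi$ is $\cF_\tau$-measurable, $v\ne0$ and $x\ne y$.
\end{lemma}

\begin{proof}
Neither $Y$ nor $Y_-$ vanishes. In each case the drift of $Y$ is bounded by $2N_0|Y|$ and its diffusion coefficient by $\alpha|Y|$. Its jump coefficient $G$ satisfies $|G|\le c|Y_-|$, where $c=|\nabla H|_0+\eta K\le2K$. Moreover, $Y'=Y_-+G$ satisfies
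\[
|Y_-|\le3N_0|Y'|.
\]
In the first case this follows directly from Assumption \ref{asm}(2). In the other two we use Hadamard's theorem, by which $\id+H$ has an $N_0$-Lipschitz inverse; in particular $|x|\le N_0|x+H(x)|+N_0a$. Therefore $\log(|Y'|/|Y_-|)\le c$ and
\[
\log\frac{|Y_-|}{|Y'|}\le\frac{|G|}{|Y'|}\le c\Big(1+\frac{|G|}{|Y'|}\Big)\le c+3N_0c^2\le\kappa .
\]
Now apply It\^o's formula to $\log|Y|$. The bounds on $\mathsf g$ and $\mathsf h$ follow from the above. The jumps contribute to the drift the $\pi$-integral of $\log(|Y'|/|Y_-|)-Y_-\cdot G/|Y_-|^2$. This expression is bounded in absolute value by a constant times $K^2$: by Taylor's formula if $K\le1/4$, and by boundedness otherwise. Hence the drift is bounded.
\end{proof}

Let $\varphi(v)=\min(v^2/6,v)$ for $v\ge0$. For $\lambda\ge2$, define the increasing process
\[
A^\lambda_t=\lambda N_1t+\frac{\lambda^2}2\int_0^t\alpha_s^2ds+\int_{]0,t]}\int_Z\varphi(\lambda\kappa_s(z))\big(p(ds,dz)+2\pi(dz)ds\big).
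\]

\begin{lemma}\label{lem:exp}
If $S$ is admissible, $\rho\in[\tau,T]$ is a stopping time and $c\ge1$, then
\[
\bE\big[\exp\big(c\lambda|S_\rho|-c^2(A^\lambda_\rho-A^\lambda_\tau)\big)\,\big|\,\cF_\tau\big]\le2 .
\]
\end{lemma}

\begin{proof}
The function $\log(1+u+u^2/3)-u+u^2/6$ vanishes at $0$ and has derivative $u^3/(9+9u+3u^2)$. This gives Delyon's inequality $e^{u-u^2/6}\le1+u+u^2/3$, $u\in\bR$. It follows that
\[
e^{u-\varphi(v)}\le1+u+2\varphi(v),\qquad|u|\le v;
\]
for $v>6$ this is clear because the left side is at most $1$. By It\^o's formula, the drift of $\mathcal E_t=\exp(\lambda S_t-A^\lambda_t+A^\lambda_\tau)$ is $\mathcal E_{t-}$ times
\[
\lambda(\mathsf a-N_1)+\frac{\lambda^2}2(|\mathsf g|^2-\alpha^2)+\int_Z\big(e^{\lambda\mathsf h-\varphi(\lambda\kappa)}-1-\lambda\mathsf h-2\varphi(\lambda\kappa)\big)d\pi\le0 .
\]
So $\mathcal E$ is a positive supermartingale with $\mathcal E_\tau=1$. Apply this to $\pm S$ with $c\lambda$ in place of $\lambda$. Since $\varphi(cv)\le c^2\varphi(v)$, we have $dA^{c\lambda}\le c^2dA^\lambda$, and the lemma follows.
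\end{proof}

We shall estimate events under the discounted measure $\bP_\lambda(E)=\bE[e^{-\Gamma_\lambda}\mathbf 1_E]$, where
\[
\Gamma_\lambda=A^\lambda_T+\lambda\sqrt{\log\lambda}\,J,\qquad J=\int_{]0,T]}\int_ZK_t(z)^2p(dt,dz).
\]
The discount is the same for all initial points. We may therefore take union bounds first and remove the discount afterwards, by means of the next lemma.

\begin{lemma}\label{lem:transfer}
Let $M\ge1$ and $L\ge2$. Suppose that a random variable $\zeta\in[0,\infty]$ satisfies
\begin{equation}\label{eq:tail}
\bP_\lambda(\zeta>u)\le M\exp\big(L(\lambda+u)-(1-3\eta)\lambda u\big),\qquad u\ge0,\ \lambda\ge L .
\end{equation}
Then $\|e^\zeta\|_m\le N(m,L)\exp(\gamma_0\sqrt{\log M})$ for every $m\ge1$.
\end{lemma}

\begin{proof}
We first show that for each $m\ge1$ and all $\lambda\ge N(m)$,
\begin{equation}\label{eq:Gamma}
\|e^{\Gamma_\lambda/(\lambda-1)}\|_m\le\exp\big((\lambda-1)\Lambda_\eta^2/2\big).
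\end{equation}
Put $\psi=\frac m{\lambda-1}(\varphi(\lambda\kappa)+\lambda\sqrt{\log\lambda}\,K^2)$. The variable $\exp(\iint\psi\,dp-\iint(e^\psi-1)d\pi dt)$ has expectation at most $1$. Hence $\log\bE e^{m\Gamma_\lambda/(\lambda-1)}$ is at most the supremum over $\omega$ of
\begin{equation}\label{eq:comp}
\frac m{\lambda-1}\Big(\lambda N_1T+\frac{\lambda^2}2\int_0^T\alpha^2dt+2\iint\varphi(\lambda\kappa)d\pi dt\Big)+\iint(e^\psi-1)d\pi dt .
\end{equation}
Let $\delta=1/\log\lambda$. The set $\{K_t>\delta\}$ has $\pi$-measure at most $N_0\log^2\lambda$, and $\varphi(\lambda\kappa)\le N\lambda$, $\psi\le Nm\sqrt{\log\lambda}$. This set therefore contributes $o(\lambda)$ to \eqref{eq:comp}. On $\{K_t\le\delta\}$ we have $\psi\to0$ uniformly as $\lambda\to\infty$, so $e^\psi-1\le(1+o(1))\psi$ there. Using $\varphi(v)\le v^2/6$ and $\frac26+\frac16=\frac12$, we bound \eqref{eq:comp} by
\[
\frac{m\lambda}2\int_0^T\Big(\alpha_t^2+\int_{\{K_t\le\delta\}}\kappa_t^2\,d\pi\Big)dt+o(\lambda).
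\]
For large $\lambda$ we have $\delta\le\theta$, and $\kappa\le|\nabla H|_0+2\eta K$ on $\{K\le\delta\}$. By Minkowski's inequality the time integral is then at most $(\Lambda+\eta\sqrt{5N_0T})^2<\Lambda_\eta^2$. This proves \eqref{eq:Gamma}.

Now let $\zeta'=((1-4\eta)\zeta-L)^+$. For $\lambda\ge L/\eta$, \eqref{eq:tail} gives $\bP_\lambda(\zeta'>u)\le Me^{-\lambda u}$ for $u\ge0$, and so $\bE e^{(\lambda-1)\zeta'-\Gamma_\lambda}\le\lambda M$. By H\"older's inequality and \eqref{eq:Gamma}, there is $\lambda_1=N(m,L)\ge2m+1$ such that for $\lambda\ge\lambda_1$,
\[
\|e^{\zeta'}\|_m\le\|e^{\zeta'-\Gamma_\lambda/(\lambda-1)}\|_{\lambda-1}\|e^{\Gamma_\lambda/(\lambda-1)}\|_{2m}
\le2\exp\Big(\frac{\log M}{\lambda-1}+\frac{(\lambda-1)\Lambda_\eta^2}2\Big).
\]
The choice $\lambda=\lambda_1+\sqrt{2\log M}/\Lambda_\eta$ yields $\|e^{\zeta'}\|_m\le N(m,L)\exp(\Lambda_\eta\sqrt{2\log M})$. Since $m$ is arbitrary and $\zeta\le(\zeta'+L)/(1-4\eta)$, the proof is complete.
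\end{proof}

\subsection{Growth of the flow at infinity}

Define
\[
O(x)=\sup_{s,t\le T}\log\frac{\langle X_t(x)\rangle}{\langle X_s(x)\rangle},\qquad O_R=\sup_{x\in B_R}O(x).
\]

\begin{proposition}\label{prop:growth}
For $R\ge0$ and $m\ge1$, we have $\|e^{O_R}\|_m\le N(m)V_{\gamma_0}(R)$.
\end{proposition}

\begin{proof}
Fix $x$ and $u>0$, and let $S_t=\log\langle X_t(x)\rangle$. Put $\rho_0=0$ and
\[
\rho_{i+1}=\inf\{t>\rho_i:|S_t-S_{\rho_i}|\ge1\}\wedge T,\qquad\Sigma=\sum_{i<\lceil u\rceil}|S_{\rho_{i+1}}-S_{\rho_i}| .
\]
If $\rho_{\lceil u\rceil}<T$, then $\Sigma\ge u$. Otherwise $O(x)\le\Sigma+2$. Lemmas \ref{lem:log} and \ref{lem:exp} and successive conditioning give $\bE\exp(\lambda\Sigma-A^\lambda_T)\le2^{\lceil u\rceil}$. Hence
\begin{equation}\label{eq:one}
\bP_\lambda(O(x)>u)\le2^{u+1}e^{-\lambda(u-2)}.
\end{equation}
The same lemmas, used at a first passage time, give for $v>0$
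\begin{equation}\label{eq:two}
\bP_\lambda\big(\sup_t|X_t(y)-X_t(y')|>e^v|y-y'|\big)\le2e^{-\lambda v}.
\end{equation}

For an integer $l\ge0$, consider the shell $Q_l=\{x:e^l\le\langle x\rangle<e^{l+1}\}$. Choose $e^{l-2j}$-dense subsets $G_j\subset Q_l$, $j\ge0$, with at most $Ne^{2jd}$ points. Let $n=\lceil u\rceil+2$. Let $E$ be the event that $O\le u$ on $G_n$ and that
\[
\sup_t|X_t(y)-X_t(y')|\le e^j|y-y'|\qquad\text{for all }j\ge n,\ y\in G_j,\ y'\in G_{j+1}.
\]
By \eqref{eq:one} and \eqref{eq:two}, $\bP_\lambda(E^c)\le Ne^{Nu-\lambda(u-2)}$ for $\lambda\ge4d+1$. Given $x\in Q_l$, let $x_j$ be a nearest point of $G_j$. On $E$, for every $t$,
\[
|X_t(x)-X_t(x_n)|\le\sum_{j\ge n}2e^{l-j}\le\tfrac12e^{l-u}\le\tfrac12\langle X_t(x_n)\rangle .
\]
Thus $O(x)\le u+\log3$ on $E$. The ball $B_R$ meets at most $N\log(e+R)$ shells. Consequently $O_R$ satisfies \eqref{eq:tail} with $M=\log(e+R)$ and $L=N$, and Lemma \ref{lem:transfer} applies.
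\end{proof}

\subsection{Factorization of the flow near a trajectory}

We measure the distortion of a diffeomorphism $f$ on the unit ball by
\[
\ell(f)=\sup_{y\in B,\ |v|=1}\big|\log|\nabla f(y)v|\big| .
\]
Both $|\nabla f|$ and $|(\nabla f)^{-1}|$ are at most $e^{\ell(f)}$ on $B$. Let $\tau\le T$ be a stopping time, let $\xi$ be $\cF_\tau$-measurable, and let $\eps\in(0,1)$. Define
\begin{equation}\label{eq:step}
\begin{aligned}
f_t(y)&=X_{\tau,t}(\xi+y)-X_{\tau,t}(\xi),\qquad\tau\le t\le T,\\
\rho&=\inf\big\{t\ge\tau:\ \ell(f_t)\ge\eps\ \text{ or }\ |f_t-\id|_{k,\mu^*;B}\ge1\big\}\wedge T .
\end{aligned}
\end{equation}
Because of \eqref{eq:smooth}, the two processes that define $\rho$ are adapted and c\`adl\`ag. So $\rho$ is a stopping time, $\rho>\tau$ on $\{\tau<T\}$, and on $\{\rho<T\}$ one of the two inequalities holds at time $\rho$. Put $\bar K_\rho=K_\rho(z)$ if $p$ has an atom $(\rho,z)$, and $\bar K_\rho=0$ otherwise. The map $f_\rho$ is either $f_{\rho-}$ or the composition of $f_{\rho-}$ with a recentered copy of $\id+H_\rho(\cdot,z)$. By the chain rule and Assumption \ref{asm},
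\begin{equation}\label{eq:stepbounds}
\ell(f_\rho)\le\eps+N\bar K_\rho,\qquad \ell(f_t)+|f_t|_{k,\mu^*;B}\le N\quad\text{for }\tau\le t\le\rho,
\end{equation}
with $N$ independent of $\eps$.

The following lemma is the central estimate. It says that the exit at time $\rho$ costs essentially as much as a passage of a single admissible process to the level $\eps$.

\begin{lemma}\label{lem:step}
There is $\eps\in(0,1)$, depending on the same parameters as $N$, such that for large $\lambda$ and all $\tau$ and $\xi$,
\[
\bE\big[\mathbf 1_{\{\rho<T\}}\exp(A^\lambda_\tau-A^\lambda_\rho)\,\big|\,\cF_\tau\big]\le Ne^{-(1-\eta)\lambda\eps}.
\]
\end{lemma}

\begin{proof}
Until $\eps$ is chosen in Step 2, the constants $N$ do not depend on it.

\emph{Step 1: admissible processes.} Let $U^j_t(y)=\nabla^jf_t(y)$ for $1\le j\le k$ and $y\in B$. Then
\[
dU^j=(\nabla b\,U^j+R^j_b)dt+(\nabla\sigma^\varrho U^j+R^j_{\sigma^\varrho})dw^\varrho+\int_Z(\nabla H\,U^j_-+R^j_H)q(dt,dz).
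\]
Here the coefficients are evaluated at $X_{\tau,t-}(\xi+y)$, and $R^j_g$ is a finite sum of terms $\nabla^lg\,(U^{j_1}_-,\dots,U^{j_l}_-)$ with $2\le l\le j$ and $j_1+\dots+j_l=j$.

On $]\tau,\rho]$ we have $|U^j_-|\le2$ and $|(U^1_-)^{-1}|\le e$ throughout $B$. In particular, $f_{t-}$ and the $U^i_-$ with $i<k$ are $2$-Lipschitz on $B$. It follows that for $g=b$ and $g=\sigma$, the quantities $\nabla g$ and $R^j_g$, regarded as functions of $y\in B$, are bounded by $N$ and have modulus of continuity $N\mu$. For $g=H$ the same holds with $NK$ in place of $N$. Since $\alpha\ge\eta$ and $\kappa\ge\eta K$, the entries of
\begin{equation}\label{eq:adm1}
N^{-1}\big(U^j_{t\wedge\rho}(0)-U^j_\tau(0)\big)
\end{equation}
are admissible for a suitable $N$.

Fix $y\ne y'$ in $B$, and let $\Delta=U^j(y)-U^j(y')$ and $U=U^1(y')$. For $j=k$, the definition of $\rho$ controls $\Delta$ only in terms of $\mu^*$, which is too weak for chaining. We therefore remove $\Delta$ from the right side of its equation by variation of constants. The process $\Delta$ starts from zero and solves the linear equation for $U$ with the additional free terms
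\[
F_g=\big(\nabla g|_y-\nabla g|_{y'}\big)U^j_-(y)+R^j_g(y)-R^j_g(y').
\]
On $]\tau,\rho]$ these satisfy $|F_b|+|F_\sigma|\le N\mu(|y-y'|)$ and $|F_H|\le NK\mu(|y-y'|)$. By It\^o's formula, with $\nabla\sigma$ and $\nabla H$ taken along the trajectory of $y'$,
\begin{align*}
d(U^{-1}\Delta)=U_-^{-1}\Big[&\Big(F_b-\nabla\sigma^\varrho F_{\sigma^\varrho}-\int_Z(I+\nabla H)^{-1}\nabla H\,F_H\,d\pi\Big)dt\\
&+F_{\sigma^\varrho}dw^\varrho+\int_Z(I+\nabla H)^{-1}F_H\,q(dt,dz)\Big].
\end{align*}
Hence, for a suitable $N$, the entries of
\begin{equation}\label{eq:adm2}
\big(N\mu(|y-y'|)\big)^{-1}(U^{-1}\Delta)_{t\wedge\rho}
\end{equation}
are admissible. Note also that $|U_\rho|\le N$ by \eqref{eq:stepbounds}.

\emph{Step 2: chaining.} Write $\bar A=A^\lambda_\rho-A^\lambda_\tau$. By Lemma \ref{lem:exp}, every admissible $S$ satisfies
\begin{equation}\label{eq:gauss}
\bP\big(|S_\rho|>2c\eps,\ \bar A\le\lambda\eps\,\big|\,\cF_\tau\big)\le2e^{-c^2\lambda\eps},\qquad c\ge1 .
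\end{equation}
Let $h_n=\exp(1-2^n)$. Choose sets $G_0\subset G_1\subset\dots\subset B$ such that $G_n$ is $h_n$-dense in $B$ and has at most $Ne^{d2^n}$ points. Apply \eqref{eq:gauss} with $c=1$ to the entries of \eqref{eq:adm1}, and with $c=2^{n/2}$ to the entries of \eqref{eq:adm2} for all pairs in $G_n$, $n\ge0$. Let $E$ be the part of $\{\bar A\le\lambda\eps\}$ on which none of these exceptional events occurs. If $\lambda\eps\ge2d+1$, then
\begin{equation}\label{eq:bad}
\bE[\mathbf 1_{E^c}e^{-\bar A}\,|\,\cF_\tau]\le e^{-\lambda\eps}+N\sum_{n\ge0}e^{-2^n(\lambda\eps-2d)}\le Ne^{-\lambda\eps}.
\end{equation}
On $E$, for $j\le k$, $n\ge0$ and $y,y'\in G_n$, we have
\[
|U^j_\rho(0)-U^j_\tau(0)|\le N\eps,\qquad|U^j_\rho(y)-U^j_\rho(y')|\le N\eps\,2^{n/2}\mu(|y-y'|).
\]
By Lemma \ref{lem:chain}, $|f_\rho-\id|_{k,\mu^*;B}\le N_2\eps$ on $E$, with $N_2\ge1$ independent of $\eps$. We fix $\eps=1/(2N_2)$.

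\emph{Step 3: the exit.} On $E$ we now have $|f_\rho-\id|_{k,\mu^*;B}\le1/2$. So on $E\cap\{\rho<T\}$ it must be the inequality $\ell(f_\rho)\ge\eps$ that holds. Furthermore, on $E$ the function $(y,v)\mapsto\log|\nabla f_\rho(y)v|$, $y\in B$, $|v|=1$, has a nonrandom modulus of continuity, because $|\nabla f_\rho-I|\le1/2$ and $[\nabla f_\rho]_{\mu^*;B}\le1/2$. Hence there is a nonrandom set of at most $N$ pairs $(y,v)$ such that, on $E\cap\{\rho<T\}$, one of them satisfies
\[
\big|\log|\nabla f_\rho(y)v|\big|\ge(1-\eta)\eps .
\]
Each process $\log|\nabla f_t(y)v|$ is admissible by Lemma \ref{lem:log}. Lemma \ref{lem:exp} with $c=1$ gives
\[
\bE[\mathbf 1_{E\cap\{\rho<T\}}e^{-\bar A}\,|\,\cF_\tau]\le Ne^{-(1-\eta)\lambda\eps}.
\]
Together with \eqref{eq:bad}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:deriv}
For each $R\ge0$ there is a random variable $\Theta_R\ge1$ with $\|e^{\Theta_R}\|_m\le N(m)W_{\gamma_0}(R)$ for all $m\ge1$ and with the following property. Almost surely, with $u=\Theta_R$, for all $s,t\in[0,T]$, $y,y'\in X_s(B_R)$ and $1\le j\le k$,
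\begin{equation}\label{eq:local}
\begin{aligned}
|\nabla^jX_{s,t}(y)|&\le Nu^ke^{ju},\\
|\nabla^kX_{s,t}(y)-\nabla^kX_{s,t}(y')|&\le Nu^ke^{ku}\mu^*(e^u|y-y'|).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the total distortion along a trajectory.} Fix $x$, take $\eps$ from Lemma \ref{lem:step}, and set $\tau_0=0$. Let $f^i_t$ and $\tau_{i+1}$ be the maps and the stopping time in \eqref{eq:step} for $\tau=\tau_i$ and $\xi=X_{\tau_i}(x)$. Let $n=\inf\{i:\tau_i=T\}$. By Lemma \ref{lem:step} and successive conditioning,
\[
\bE\big[\mathbf 1_{\{n>i\}}e^{-A^\lambda_T}\big]\le\big(Ne^{-(1-\eta)\lambda\eps}\big)^i,\qquad i\ge0 .
\]
Taking $\lambda$ large, we see that $n<\infty$ almost surely and that
\begin{equation}\label{eq:count}
\bE\exp\big((1-2\eta)\lambda\eps(n-1)-A^\lambda_T\big)\le\sum_{i\ge0}(Ne^{-\eta\lambda\eps})^i\le2 .
\end{equation}
Put $g_i=f^i_{\tau_{i+1}}$ and
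\[
\Theta(x)=2+\sum_{i<n}\big(\eps\vee\ell(g_i)\big).
\]
By \eqref{eq:stepbounds} and Young's inequality, $\ell(g_i)\le(1+\eta)\eps+N\bar K_{\tau_{i+1}}^2$. Therefore $\Theta(x)\le2+(1+\eta)\eps n+NJ$, and so
\[
(1-3\eta)\Theta(x)\le3+(1-2\eta)\eps(n-1)+NJ .
\]
For large $\lambda$, the term $\lambda\sqrt{\log\lambda}\,J$ in $\Gamma_\lambda$ dominates $\lambda NJ$. Hence \eqref{eq:count} implies
\begin{equation}\label{eq:Thetatail}
\bP_\lambda(\Theta(x)>u)\le2\exp\big(3\lambda-(1-3\eta)\lambda u\big).
\end{equation}

\emph{Step 2: bounds near the trajectory.} For $t\in[\tau_i,\tau_{i+1})$,
\[
X_t(x+\cdot)-X_t(x)=f^i_t\circ g_{i-1}\circ\dots\circ g_0 .
\]
For $t=T$ the same holds with $i=n$ and $f^n_T=\id$. In either case $\ell(f^i_t)\le1$. Let $i'$ be the index that corresponds in this way to $s$. After cancellation, the map $y\mapsto X_{s,t}(X_s(x)+y)-X_t(x)$ is a composition of $(f^{i'}_s)^{-1}$, of some of the maps $g_l$ or $g_l^{-1}$ with each index $l$ used at most once, and of $f^i_t$. There are at most $n+2\le\Theta(x)/\eps$ factors, and each of them fixes the origin.

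By \eqref{eq:stepbounds} and Lemma \ref{lem:inverse}, there is a nonrandom $c=1/N\in(0,1]$ such that every factor has $|\cdot|_{k,\mu^*;B_c}\le N$. A factor $f^{\pm1}$ has gradient at most $e^{\ell(f)}$ on $B_c$, and the product of these bounds is at most $e^{\Theta(x)}$. Lemma \ref{lem:compose} now shows the following. If $u\ge\Theta(x)$, then for all $s$ and $t$, the bounds \eqref{eq:local} and $|\nabla X_{s,t}(y)|\le e^u$ hold for $y,y'$ within distance $ce^{-u}$ of $X_s(x)$.

\emph{Step 3: covering the ball.} For each integer $u\ge1$, choose a $\frac c2e^{-2u}$-dense set $G_u\subset B_R$ with at most $N(e+R)^de^{2du}$ points. Let $\Theta_R$ be the least $u$ such that $\Theta(x)\le u$ for all $x\in G_u$. By \eqref{eq:Thetatail} and a union bound, $\Theta_R$ satisfies \eqref{eq:tail} with $M=(e+R)^d$ and $L=N$. The moment bound follows from Lemma \ref{lem:transfer}.

Let $u=\Theta_R$ and $y\in X_s(B_R)$. Choose $x\in G_u$ with $|X_s^{-1}(y)-x|\le\frac c2e^{-2u}$. Step 2, applied to $X_{0,s}$, gives $|y-X_s(x)|\le\frac c2e^{-u}$. Applying it to $X_{s,t}$, we obtain the first bound in \eqref{eq:local}, and also the second when $|y-y'|\le\frac c2e^{-u}$. For the remaining $y'\in X_s(B_R)$ we have $\mu^*(e^u|y-y'|)\ge c/2$, so the second bound follows from the first.
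\end{proof}

\subsection{Moment estimates of flows and their inverses: Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: smooth coefficients.} Assume \eqref{eq:smooth}, and choose $\gamma_0<\gamma_1<\gamma_2<\gamma$. For $l\ge1$ define $R_l$ and $R'_l$ by $\log(e+R_l)=\log\log(e+R'_l)=l^2$, and put
\[
\Xi_1=1+\sum_{l\ge1}\Big(\frac{\exp\Theta_{R_l}}{W_{\gamma_1}(R_l)}+\frac{\exp O_{R'_l}}{V_{\gamma_1}(R'_l)}\Big).
\]
By Propositions \ref{prop:growth} and \ref{prop:deriv}, the $L^m$ norms of the terms decay geometrically, so $\|\Xi_1\|_m\le N(m)$. The weights at consecutive radii have constant ratios. Hence $e^{O(x)}\le N\Xi_1V_{\gamma_1}(x)$ for all $x$, and
\begin{equation}\label{eq:radius}
\text{for every $R\ge0$ there is $l$ with $R_l\ge R$ and }\exp\Theta_{R_l}\le N\Xi_1W_{\gamma_1}(R).
\end{equation}

Fix $s$ and $x$, and let $x_0=X_s^{-1}(x)$. The functions $\langle\cdot\rangle$ and $r_1$ are comparable, so for all $t$,
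\begin{equation}\label{eq:pre}
r_1(X_{s,t}(x))\le Ne^{O(x_0)}r_1(x)\le N\Xi_1V_{\gamma_1}(x_0)r_1(x).
\end{equation}
Taking $t=0$ and using $V_{\gamma_1}\le Nr_1^{1/2}$, we find $e+|x_0|\le(N\Xi_1(e+|x|))^2$. By subadditivity of the square root, this implies $V_{\gamma_1}(x_0)\le N\Xi_1V_{\gamma_1}(x)$. Substituting in \eqref{eq:pre} gives \eqref{eq:a} with the constant $N\Xi_1^2$.

It follows that $x+B\subset X_s(B_R)$, where $e+R=N\Xi_1^2(e+|x|)^{\gamma_2^2/\gamma_1^2}$. For this $R$ we have $W_{\gamma_1}(R)\le N\Xi_1W_{\gamma_2}(x)$. By \eqref{eq:radius}, the bounds \eqref{eq:local} hold on $x+B$ with some $u\ge1$ such that $e^u\le N\Xi_1^2W_{\gamma_2}(x)$. Such a $u$ satisfies
\[
u^k\le N\Xi_1\frac{W_\gamma(x)}{W_{\gamma_2}(x)},\qquad\mu^*(e^uh)\le N\Xi_1^2\,\mu^*(W_\gamma(x)h).
\]
This proves \eqref{eq:a}--\eqref{eq:c} with $\Xi=N\Xi_1^{2k+3}$.

\emph{Step 2: two facts about limits.} From now on we drop \eqref{eq:smooth}. First, under the hypotheses of Theorem \ref{thm:limit},
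\begin{equation}\label{eq:pointwise}
\bE\sup_t|X^n_t(x)-X_t(x)|^2\le N\,\bE\int_0^T\delta^n_t(X_t(x))^2dt\to0\qquad\text{for each }x .
\end{equation}
The inequality follows from Doob's inequality and Gronwall's lemma. The functions $\delta^n_t$ are $N$-Lipschitz and bounded by $Nr_1$. So the convergence in measure in \eqref{eq:conv} is uniform on balls, and the limit follows by dominated convergence.

Second, for $C\ge1$ let $\cK_C$ be the set of $C^k$-diffeomorphisms $g$ such that both $g$ and $g^{-1}$, in place of $X_{s,t}$, satisfy \eqref{eq:a}--\eqref{eq:c} with $\Xi=C$. By the Arzel\`a--Ascoli theorem, $\cK_C$ is compact in $C^k_{loc}$. Therefore, on $\cK_C$, a metric of $C^k_{loc}$ is uniformly equivalent to a metric of pointwise convergence on $\bQ^d$. Moreover, $(g,g')\mapsto g'\circ g^{-1}$ is uniformly continuous from $\cK_C\times\cK_C$ to $C^k_{loc}$.

\emph{Step 3: general coefficients.} Let $(b^n,\sigma^n,H^n)$ be the convolutions in $x$ of the coefficients with smooth probability densities supported in $B_{1/n}$. They satisfy \eqref{eq:smooth} and \eqref{eq:conv}. Convolution does not increase $|\nabla\sigma|_0$ or $|\nabla H|_0$, and $|\nabla H^n-\nabla H|_0\le N_0\mu(1/n)$. So for large $n$ they satisfy Assumption \ref{asm}$(k,\mu)$ with $4N_0$, $2\theta$, $\Lambda$ and $2K$. Let $\Xi^n$ be the variables given by Step 1.

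By \eqref{eq:pointwise}, after passing to a subsequence we may assume that almost surely $X^n_t(x)\to X_t(x)$ uniformly in $t$ for all $x\in\bQ^d$. Put $\Xi=\liminf_n\Xi^n$. Fatou's lemma gives the required moments of $\Xi$. For almost every $\omega$, choose a further subsequence along which $\Xi^n\to\Xi$ and $\Xi^n\le\Xi+1$. All the corresponding maps $X^n_t$ lie in $\cK_{\Xi+1}$. By Step 2 they converge in $C^k_{loc}$, uniformly in $t$, to a c\`adl\`ag path in $\cK_{\Xi+1}$.

The limit is the continuous extension of $X_t|_{\bQ^d}$. It is therefore adapted and depends neither on the subsequence nor on $\gamma$. It is a modification of the solution, because the solution is continuous in probability with respect to $x$. Part (1) follows from the continuity of inversion on $\cK_{\Xi+1}$. Finally, $X^n_{s,t}\to X_{s,t}$ in $C^k_{loc}$, so \eqref{eq:a}--\eqref{eq:c} pass to the limit.
\end{proof}

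\subsection{Strong limits and the SPDE: Proof of Theorem \ref{thm:limit} and Corollary \ref{cor:spde}}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Apply Theorem \ref{thm:main} to $X^n$ and $X$ with some $\gamma_1\in(\sqrt2\Lambda,\gamma)$, and call the resulting variables $\Xi^n$ and $\Xi$. The supremum in \eqref{eq:dist} is at most $(k+1)(\Xi^n+\Xi)$, which is bounded in every $L^m$. It is thus enough to prove convergence in probability on the events $\{\Xi^n\vee\Xi\le C\}$, for each fixed $C$.

On these events the part of the supremum with $|x|>R$ is uniformly small for large $R$, since $V_{\gamma_1}/V_\gamma$ and $W_{\gamma_1}/W_\gamma$ vanish at infinity. Also, all $X^n_t$ and $X_t$ lie in $\cK_C$. By Step 2 of the preceding proof, the part with $|x|\le R$ is small as soon as $\sup_t|X^n_t(x)-X_t(x)|$ is small enough on a suitable nonrandom finite subset of $\bQ^d$. By \eqref{eq:pointwise}, this happens with probability tending to one.
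\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spde}]
Take the mollified coefficients used above. By \cite[Theorem 2.4]{LM}, the field $u^n_t=(X^n_t)^{-1}$ solves \eqref{eq:spde} with $b^n,\sigma^n$ in place of $b,\sigma$. By Theorem \ref{thm:limit}, $u^n\to u$ in probability in $C([0,T];C^2_{loc})$. Since $b^n$, $\sigma^n$ and $\nabla\sigma^n$ converge uniformly, we may pass to the limit in the equation for each $x$. Uniqueness is proved as in \cite{LM}: if $v$ is another solution, the It\^o--Wentzell formula \cite[Theorem 3.3.1]{Ku90} gives $d[v_t(X_t(x))]=0$, and hence $v_t=X_t^{-1}$.
\end{proof}

\section{Optimality of the estimates: Proof of Theorem \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Let $\mathcal B$ be the Banach space of functions $F\in C^k(\bR^2)$ with finite norm $|F|_{\mathcal B}=|F|_0+|F|_{k,\mu}$. For $F\in\mathcal B$, put
\[
g_F(x)=\int_0^T\partial_2^kF(s,x)\,dw^1_s,\qquad\cN(F)=[g_F]_{\nu;\,\bQ\cap[-1,8]} .
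\]
Let $I(x_1,x_2)$ be the continuous version of $\int_0^TF(x_1+s,x_2)dw^1_s$. For the system \eqref{eq:example},
\[
X_T(x)=(x_1+T,\,x_2,\,x_3+I(x_1,x_2)),\qquad X_T^{-1}(x)=(x_1-T,\,x_2,\,x_3-I(x_1-T,x_2)).
\]
The difference quotients of order $k$ of $I(0,\cdot)$ at a point $x$ converge in $L^2$ to $g_F(x)$. So, almost surely, if either map is $C^k$, then $\partial_2^kI(0,\cdot)=g_F$ on $\bQ$. It therefore suffices to find $F$ with $\cN(F)=\infty$ almost surely. The supremum of the absolute values of a countable centered Gaussian family is either integrable or almost surely infinite, by the zero-one law and Fernique's theorem \cite[Chapter 2]{Bo}. Thus we only need $\bE\,\cN(F)=\infty$.

Suppose, to the contrary, that $\bE\,\cN$ is finite on $\mathcal B$. It is an increasing limit of continuous seminorms, so the uniform boundedness principle gives a constant $C$ with
\begin{equation}\label{eq:ubp}
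\bE\,\cN(F)\le C|F|_{\mathcal B},\qquad F\in\mathcal B .
\end{equation}
We test \eqref{eq:ubp} on lacunary sums. Let $h=\frac12\,8^{-n}$ with an integer $n\ge0$, and set
\[
\delta_j=64^{-2^{j+1}},\qquad a_j=\mu(h\wedge\delta_j)-\mu(h\wedge\delta_{j+1}),\qquad j\ge0 .
\]
Fix a nonzero $\chi\in C_c^\infty((0,1))$. For $i=2^j+l$ with $0\le l<2^j$, let $\chi_i(s)=a_j\chi(2^js/T-l)$. Let $\Psi_i$ be the trigonometric polynomial of mean zero with $\Psi_i^{(k)}(x)=\cos(x/h)\cos(8^ix)$. Its frequencies satisfy $|8^i\pm h^{-1}|\ge(8^i+h^{-1})/3$, so $|\Psi_i^{(r)}|_0\le N(8^i+h^{-1})^{r-k}$ for $0\le r\le k+1$. Define
\[
F_j(s,x)=\sum_{2^j\le i<2^{j+1}}\chi_i(s)\Psi_i(x),\qquad F=\sum_{j=0}^{j_0}F_j .
\]
In the rest of this argument, the positive constants $N$ and $c$ do not depend on $n$ or $j_0$.

The terms of $F_j$ have disjoint supports, and $2^j\le8^i\le\delta_j^{-1/2}$. Hence the derivatives of $F_j$ of orders $0,\dots,k$ are bounded by $Na_j$, and those of order $k+1$ by $Na_j(h^{-1}+\delta_j^{-1/2})$. An increment of $\nabla^kF$ over a distance $r$ is therefore at most
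\[
N\sum_ja_j\min(1,r/h)+N\sum_{\delta_j\le r}a_j+N\sum_{\delta_j>r}a_jr\delta_j^{-1/2}.
\]
Since $\sum_ja_j\le\mu(h)$ and $\mu$ is concave, the first sum is at most $\mu(r)$. So is the second, by telescoping. In the third, $a_jr\le\mu(\delta_j)r\le\mu(r)\delta_j$. We conclude that $|F|_{\mathcal B}\le N$.

Next, $g_F(x)=\cos(x/h)P(x)$, where $P(x)=\sum_i\xi_i\cos(8^ix)$ and $\xi_i=\int_0^T\chi_i\,dw^1$. Consider the Riesz product $R(x)=\prod_i(1+\operatorname{sgn}(\xi_i)\cos(8^ix))$, which is nonnegative and has mean one over $[0,2\pi]$. The mean of $PR$ is $\frac12\sum_i|\xi_i|$. All frequencies of $PR$ have the form $\sum_ie_i8^i$ with integers $|e_i|\le2$, and $2/h=4\cdot8^n$ is not of this form. Hence the mean of $g_F(x)\cos(x/h)R(x)$ is $\frac14\sum_i|\xi_i|$, and
\[
\bE\max_{[0,2\pi]}|g_F|\ge\frac14\sum_i\bE|\xi_i|=c\sum_{j\le j_0}2^{j/2}a_j .
\]
On the other hand, every point is at distance less than $2h$ from a zero of $g_F$. So $\max_{[0,2\pi]}|g_F|\le2\nu(h)\cN(F)$. Use \eqref{eq:ubp} and let $j_0\to\infty$. Since $\log(e/r)\le N2^j$ on $(\delta_{j+1},\delta_j]$, we obtain
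\[
\delta_0\,\mu^*(h)\le\mu^*(h\wedge\delta_0)\le N\sum_j2^{j/2}a_j\le NC\nu(h).
\]
For any $h'\in(0,1]$ there is such an $h$ in $[h'/8,h']$, whence $\mu^*(h')\le8NC\nu(h')$. This contradicts the hypothesis on $\nu$.

(2) Both examples have $H\equiv0$ and use independent noises in disjoint regions. For earlier examples concerning the order of growth, see \cite{MS,IS}.

For the first equation, choose $\Lambda_1\in(0,\Lambda)$ and $\delta>0$ with $\gamma\sqrt{1+\delta}<\sqrt2\Lambda_1$. Let $u_\varrho=\varrho^{1+\delta}$ and $l_\varrho=u_{\varrho+1}-u_\varrho\ge\varrho^\delta$. Take $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[1/3,2/3]$. Put $b=0$, $\sigma^\varrho=0$ for $\varrho<\varrho_0$, and
\[
\sigma^\varrho(x)=\frac{\Lambda_1}{\sqrt T}\,\chi\Big(\frac{\log|x|-u_\varrho}{l_\varrho}\Big)x,\qquad\varrho\ge\varrho_0 .
\]
The supports are disjoint, and the derivatives of each positive order are bounded. For large $\varrho_0$ we have $\sqrt T|\nabla\sigma|_0\le\Lambda_1(1+|\chi'|_0/\varrho_0^\delta)\le\Lambda$.

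Let $E^\varrho_t=\exp(\Lambda_1w^\varrho_t/\sqrt T-\Lambda_1^2t/(2T))$. Almost surely, for all $x$, we have $X_t(x)=E^\varrho_tx$ as long as this path stays in the interior of the $\varrho$-th shell on which $\chi=1$. Choose $x_\varrho$ with $\log|x_\varrho|=u_\varrho+l_\varrho/2$. By the Borel--Cantelli lemma, $\sup_t|\log E^\varrho_t|<l_\varrho/12$ for all large $\varrho$, and then $X_T^{-1}(x_\varrho)=x_\varrho/E^\varrho_T$. By independence,
\[
\limsup_{\varrho\to\infty}\frac{-\log E^\varrho_T}{\sqrt{\log\varrho}}=\sqrt2\Lambda_1\quad\text{almost surely},
\]
while $\log V_\gamma(x_\varrho)\sim\gamma\sqrt{(1+\delta)\log\varrho}$. This proves the first assertion.

For the second equation, let $(x_\varrho)$ enumerate $\mathbf Z^d$. Choose smooth vector fields $\phi$ and $\psi$, supported in $B_{1/3}$, such that $\phi(y)=(y_1^2,0,\dots,0)$ and $\psi(y)=y$ near the origin, and $|\nabla\psi|_0\le1$. One may take $\psi(y)=\psi_0(|y|)y/|y|$ with $\psi_0(r)=r$ near zero and $|\psi_0'|\le1$. Put
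\[
b_t(x)=\mathbf 1_{\{t\le T/2\}}\sum_\varrho\phi(x-x_\varrho),\qquad\sigma^\varrho_t(x)=\mathbf 1_{\{t>T/2\}}\Lambda\sqrt{2/T}\,\psi(x-x_\varrho).
\]
Assumption \ref{asm} holds with the given $\Lambda$. For $y$ in a random neighborhood of the origin,
\[
X_T(x_\varrho+y)=x_\varrho+E_\varrho\Big(\frac{y_1}{1-Ty_1/2},y_2,\dots,y_d\Big),\qquad E_\varrho=e^{\Lambda\zeta_\varrho-\Lambda^2/2},
\]
where the $\zeta_\varrho$ are independent standard normal variables. Inverting this map, we get
\[
|\nabla^jX_T^{-1}(x_\varrho)|\ge j!\,(T/2)^{j-1}E_\varrho^{-j},\qquad j\ge1 .
\]
Let $\gamma<\gamma_1<\sqrt2\Lambda$. The events $\{e^{-\Lambda\zeta_\varrho}>W_{\gamma_1}(x_\varrho)\}$ are independent. Their probabilities are $(e+|x_\varrho|)^{-d\gamma_1^2/(2\Lambda^2)+o(1)}$, which are not summable over $\mathbf Z^d$. So infinitely many of these events occur almost surely, and the second assertion follows.
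\end{proof}

\section{Appendix}

In this section $\mu$ is a modulus that satisfies \eqref{eq:DF}. The first lemma is the deterministic part of Fernique's chaining argument.

\begin{lemma}\label{lem:chain}
Let $h_n=\exp(1-2^n)$, and let $G_0\subset G_1\subset\dots\subset B$, where $G_n$ is finite and $h_n$-dense in $B$. Let $g$ be a continuous map from $B$ to a normed space. If
\[
|g(y)-g(y')|\le2^{n/2}\mu(|y-y'|)\qquad\text{for all }n\ge0\text{ and }y,y'\in G_n,
\]
then $[g]_{\mu^*;B}$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Let $y\ne y'$ be points of $B$, let $h=|y-y'|$, and let $n$ be the least index with $h_n\le h$. Then $2^{n/2}\mu(h)\le\sqrt2\mu^*(h)$. Indeed, this is clear if $n=0$, and otherwise $2^{n-1}<\log(e/h)$. Approximating $y$ and $y'$ by nearest points of $G_i$, $i\ge n$, we get
\[
|g(y)-g(y')|\le2^{n/2}\mu(3h)+2\sum_{i\ge n}2^{(i+1)/2}\mu(2h_i).
\]
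By concavity, $\mu(3h)\le3\mu(h)$ and $\mu(2h_i)\le2\mu(h_i)$. Since $r\le h_i$ means $2^i\le\log(e/r)$,
\[
\sum_{i\ge n}2^{i/2}\mu(h_i)=\int_0^{h_n}\sum_{i\ge n,\ h_i\ge r}2^{i/2}\,d\mu(r)\le4\mu^*(h_n)\le4\mu^*(h).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $f$ be a $C^k$-diffeomorphism of $\bR^d$ with $f(0)=0$ and $\ell(f)+|f|_{k,\mu^*;B}\le C$, and let $c=e^{-C}$. Then $|\nabla f^{-1}|\le e^{\ell(f)}$ on $B_c$, and $|f^{-1}|_{k,\mu^*;B_c}$ is bounded by a constant that depends only on $d,k,C$.
\end{lemma}

\begin{proof}
Along a segment issuing from the origin, $f^{-1}$ has speed at most $e^{\ell(f)}$ for as long as it stays in $B$. So $f^{-1}$ maps $B_c$ into $B$ and is $e^{\ell(f)}$-Lipschitz there. Each $\nabla^jf^{-1}$, $j\le k$, is a polynomial in $(\nabla f)^{-1},\nabla^2f,\dots,\nabla^jf$, evaluated at $f^{-1}$. These functions and their $\mu^*$-seminorms on $B$ are bounded in terms of $C$. It remains to use $\mu^*(e^Ch)\le e^C\mu^*(h)$.
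\end{proof}

\begin{lemma}\label{lem:compose}
Let $g_1,\dots,g_n:B_c\to\bR^d$ be $C^k$ maps with $g_i(0)=0$, $|g_i|_{k,\mu^*;B_c}\le C$ and $|\nabla g_i|\le L_i$, where $L_i\ge1$. Let $\Pi\ge L_1\cdots L_n$. Then $F=g_n\circ\dots\circ g_1$ is defined on $B_{c/\Pi}$, where it satisfies $|\nabla F|\le\Pi$ and, for $1\le j\le k$,
\[
|\nabla^jF(y)|\le Nn^{j-1}\Pi^j,\qquad|\nabla^jF(y)-\nabla^jF(y')|\le Nn^j\Pi^j\mu^*(\Pi|y-y'|).
\]
Here $N$ depends only on $k$ and $C$.
\end{lemma}

\begin{proof}
Let $F_0=\id$, $F_i=g_i\circ F_{i-1}$ and $\Pi_i=L_1\cdots L_i$. By induction on $i$, the map $F_i$ has gradient at most $\Pi_i$ on $B_{c/\Pi}$ and sends this ball into $B_c$. By the chain rule, $\nabla^jF_i$ is the sum of $\nabla g_i(F_{i-1})\nabla^jF_{i-1}$ and of at most $N$ terms
\[
\nabla^lg_i(F_{i-1})\big(\nabla^{j_1}F_{i-1},\dots,\nabla^{j_l}F_{i-1}\big),\qquad l\ge2,\quad j_1+\dots+j_l=j .
\]
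For fixed $y\ne y'$ in $B_{c/\Pi}$, put
\[
a_{i,j}=\Pi_i^{-j}\sup_{B_{c/\Pi}}|\nabla^jF_i|,\qquad e_{i,j}=\frac{|\nabla^jF_i(y)-\nabla^jF_i(y')|}{\Pi_i^j\,\mu^*(\Pi|y-y'|)} .
\]
We show by induction on $j$ that $a_{i,j}\le Nn^{j-1}$ and $e_{i,j}\le Nn^j$ for all $i\le n$. We have $a_{i,1}\le1$. For $j\ge2$ we have $a_{0,j}=0$, and the induction hypothesis gives $a_{i,j}\le a_{i-1,j}+Nn^{j-2}$. This proves the first bound.

For the second, we change $y$ to $y'$ in one factor at a time. After normalization, a change in $\nabla^lg_i(F_{i-1})$ with $l\ge1$ contributes at most $Nn^{j-l}$. A change in $\nabla^jF_{i-1}$ contributes at most $e_{i-1,j}$. A change in a lower derivative of $F_{i-1}$ occurs only for $l\ge2$ and contributes at most $Nn^{j-l+1}$. Thus $e_{i,j}\le e_{i-1,j}+Nn^{j-1}$. Since $e_{0,j}=0$, the lemma follows.
\end{proof}

\end{document}
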